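\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\mathrm{d}}
\newcommand{\pd}{\dot{\partial}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Exact Finsler-Randers-Sasaki cosmology: dark energy from the vertical curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Friedmann equations of Finsler-Randers-Sasaki gravity, previously
known to first order in the Randers covector, to all orders. For any vertical
metric the horizontal equations take a Brans-Dicke form, with the fibre volume as
the scalar field and the vertical curvature as its potential. We show that the
vertical perfect-fluid source used so far admits no Randers solution with dust,
and that it forbids a flat universe to accelerate for every Finsler metric. We
then fix the vertical source by requiring a general-relativistic limit, and by
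including a constraint stress that does no work. The resulting system contains no
free function and no cosmological constant, and its dark energy is generated by a
curvature term of second order in the covector. We prove that every expanding flat
or open universe in which this term is non-zero approaches $a\propto t^{20/7}$, and
that the solution emerging from matter domination has exactly one transition to
acceleration, with $-23/30<w_{DE}<-37/51$. Finally, for anti-de Sitter fibres we
solve all field equations on an open region of the bundle, without a constraint
stress, and we give the expansion history in closed form.
\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) agrees with the precision experiments performed in the
laboratory and in the Solar System \cite{Will}. On cosmological scales, however,
it needs a dark-energy component of unknown origin \cite{CST}, and recent data hint
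that this component evolves \cite{DESI}. This has motivated many extended theories,
in which one adds terms to the Einstein-Hilbert action or equips spacetime with
torsion or non-metricity \cite{CANTATA}.

A further option is to let the geometry depend on velocity as well as on position,
which leads to Finsler and Lagrange geometry \cite{Miron}. There are several
inequivalent gravitational theories of this kind, see for instance
\cite{Hama,Pfeifer}. The one that concerns us uses a Sasaki-type metric on the
Lorentz tangent bundle, and it has separate field equations for the horizontal and
vertical subspaces \cite{TKS}. The idea that the vertical geometry may replace the
dark sector was explored in the weak-field regime in \cite{TS}, and for
anisotropic conformal metrics in \cite{SS}. Moreover, scalar-tensor theories with
a matter-geometry interaction were obtained from bundles with two scalar fibre
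coordinates in \cite{Ikeda,Konitopoulos}.

Kapsabelis, Saridakis and Stavrinos \cite{KSS} introduced Finsler-Randers-Sasaki
(F-R-S) cosmology, in which the vertical metric is of Randers type \cite{Randers}.
They extracted Friedmann equations to first order in the Randers covector, and
presented a numerical example with a matter epoch followed by acceleration.
Recently, two parametrizations of the covector were fitted to data \cite{Thunga}.
Three issues remain. Dark energy is an effect of order one, whereas the equations
are linearized. The example of \cite{KSS} uses only one component of the vertical
field equation. Lastly, in \cite{Thunga} the expansion history is encoded in a
freely chosen function, so it is not a prediction of the theory.

In this work we address all three. We obtain the exact equations for an arbitrary
vertical metric, and we show that the model of \cite{KSS} has no solution once the
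whole vertical equation is imposed. We then construct a closed F-R-S system, and
prove that it yields the passage from matter to dark energy. The mechanism is the
vertical curvature, which is invisible at first order. Section \ref{sec:geo} treats
the geometry and the field equations. Section \ref{sec:cosmo} contains the
Friedmann equations, their late-time behavior and two specific models, and
Section \ref{sec:concl} the conclusions. The proofs are collected in the Appendices.

\section{Finsler-Randers-Sasaki geometry and gravity to all orders}
\label{sec:geo}

We first compute the geometrical quantities that enter the field equations, and
then we use them to reduce these equations to four dimensions.

\subsection{Fibre volume and vertical curvature}

Let $(x^\mu,y^\alpha)$ be coordinates on the tangent bundle $TM$ of a
four-dimensional spacetime, and let $\pd_\alpha=\partial/\partial y^\alpha$. We use the
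metric and the non-linear connection of \cite{KSS},
\begin{equation}
\mathcal G=g_{\mu\nu}(x)\,\de x^\mu\otimes\de x^\nu
+v_{\alpha\beta}(x,y)\,\delta y^\alpha\otimes\delta y^\beta,\qquad
N^\alpha_\mu=\tfrac12 y^\beta g^{\alpha\gamma}\partial_\mu g_{\beta\gamma},
\label{metric}
\end{equation}
where $\delta y^\alpha=\de y^\alpha+N^\alpha_\mu\de x^\mu$ and
$\delta_\mu=\partial_\mu-N^\alpha_\mu\pd_\alpha$. Both $g$ and $v$ have signature
$(-,+,+,+)$. Throughout, $g$ is independent of $y$, while $v$ is arbitrary unless
stated otherwise. Indices of vertical tensors are moved with $v$.

The horizontal coefficients of the canonical $d$-connection $\D$ are then the
Christoffel symbols of $g$, and the mixed Cartan coefficients vanish. The vertical
coefficients $C^\alpha_{\beta\gamma}$ are the Christoffel symbols of $v$ on each
fibre, and $S_{\alpha\beta}$, $S$ are the corresponding Ricci tensor and scalar.
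The remaining coefficients and the torsion trace are \cite{Miron,KSS}
\begin{equation}
L^\alpha_{\beta\mu}=\pd_\beta N^\alpha_\mu+\tfrac12v^{\alpha\gamma}
\left(\delta_\mu v_{\beta\gamma}-v_{\delta\gamma}\pd_\beta N^\delta_\mu
-v_{\beta\delta}\pd_\gamma N^\delta_\mu\right),\qquad
\T_\mu=\pd_\alpha N^\alpha_\mu-L^\alpha_{\alpha\mu}.
\label{Lcoef}
\end{equation}
We introduce two scalars, which measure the volume and the curvature of the fibre:
\begin{equation}
\Phi\equiv\sqrt{\det v/\det g},\qquad \Lambda\equiv-S/2 .
\end{equation}
As we show in Appendix \ref{appA}, for every vertical metric
\begin{equation}
\T_\mu=-\delta_\mu\ln\Phi .
\label{torsion}
\end{equation}

The vertical metric is of Finsler type if
$v_{\alpha\beta}=-\frac12\pd_\alpha\pd_\beta F^2$, with $F>0$ positively homogeneous
of degree one in $y$. In this case $y_\alpha y^\alpha=-F^2$, the angular metric
$h_{\alpha\beta}=v_{\alpha\beta}+y_\alpha y_\beta/F^2$ is non-negative of rank three, and
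\begin{equation}
S_{\alpha\beta}y^\beta=0 .
\label{cone}
\end{equation}
The Randers metric corresponds to $F=L+A_\alpha y^\alpha$, with
$L=\sqrt{-g_{\alpha\beta}y^\alpha y^\beta}$. Without assuming that $A_\alpha$ is small,
one finds
\begin{equation}
\Phi=\left(\frac FL\right)^{5/2},\qquad
S_{\alpha\beta}=-3c^2h_{\alpha\beta}-c_\alpha c_\beta,\qquad
\Lambda=5c^2=\frac{5LA_\perp^2}{4F^3}\geq0 .
\label{randers}
\end{equation}
Here $c_\alpha=\frac12\pd_\alpha\ln(F/L)$, $c^2=c_\alpha c^\alpha$, and
$A_\perp^2=g^{\alpha\beta}A_\alpha A_\beta+(A_\alpha y^\alpha/L)^2$ is the squared norm of
the part of $A_\alpha$ orthogonal to $y$. Thus $\Lambda$ is of second order in the
covector, and it has the sign of a positive vacuum energy.

In the osculating approach the field equations are computed on $TM$ and then
evaluated on a section $y=y(x)$. We call a section horizontal if the vectors
$\delta_\mu$ are tangent to it. On such a section $\D_\mu$ acts on scalars and
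horizontal tensors as the Levi-Civita derivative $\nabla_\mu$ of $g$. If $g$ is
diagonal, the frame components $\xi^\alpha=\sqrt{|g_{\alpha\alpha}|}\,y^\alpha$ (no sum)
obey $\delta_\mu\xi^\alpha=0$, so every section $\xi=\mathrm{const}$ is horizontal.

\subsection{Exact field equations}
\label{sec:grav}

The action $\int\de^4x\,\de^4y\sqrt{|\mathcal G|}\,(R+S+2\kappa\mathcal L_M)$ gives three
field equations \cite{TKS,KSS}. For $g=g(x)$, and for matter that does not couple
to $N^\alpha_\mu$, the equation of the non-linear connection holds identically. The
other two are
\begin{align}
G_{\mu\nu}-\tfrac12Sg_{\mu\nu}+B_{\mu\nu}-g_{\mu\nu}B^\lambda{}_\lambda&=\kappa T_{\mu\nu},
\qquad B_{\mu\nu}\equiv\D_{(\mu}\T_{\nu)}-\T_\mu\T_\nu,
\label{hor0}\\
S_{\alpha\beta}-\tfrac12(R+S)v_{\alpha\beta}&=\kappa Y_{\alpha\beta},
\label{ver}
\end{align}
where $G_{\mu\nu}$ and $R$ are the Einstein tensor and scalar curvature of $g$, and
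$T_{\mu\nu}$, $Y_{\alpha\beta}$ are the horizontal and vertical energy-momentum tensors.
In \cite{KSS} the terms $\T_\mu\T_\nu$, $S_{\alpha\beta}$ and $S$ were dropped. If we
keep them, (\ref{torsion}) gives $B_{\mu\nu}=-\Phi^{-1}\D_{(\mu}\D_{\nu)}\Phi$, and
(\ref{hor0}) becomes exactly
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}-\frac1\Phi\left(\D_{(\mu}\D_{\nu)}\Phi
-g_{\mu\nu}\D^\lambda\D_\lambda\Phi\right)=\kappa T_{\mu\nu}.
\label{hor}
\end{equation}
This is the metric equation of a Brans-Dicke theory with $\omega=0$ \cite{OHanlon},
with source $\Phi T_{\mu\nu}$.

Let us turn to the vertical equation. For any Finsler metric, contracting (\ref{ver})
with $y^\alpha y^\beta/F^2$ and with $h^{\alpha\beta}$, and using (\ref{cone}), we find
\begin{equation}
\tfrac12(R+S)=\kappa\,Y_{\alpha\beta}\,y^\alpha y^\beta/F^2,\qquad
R=-\kappa\,Y_{\alpha\beta}\left(y^\alpha y^\beta/F^2+h^{\alpha\beta}\right).
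\label{Rsec}
\end{equation}
The source adopted in \cite{KSS} is
$Y_{\alpha\beta}=(\rho+p)y_\alpha y_\beta+pv_{\alpha\beta}$, with $\rho$ and $p$ the matter
energy density and pressure. For this source (\ref{ver}) is equivalent to
\begin{equation}
R=-\kappa\left[(\rho+p)F^2+2p\right],\qquad
S_{\alpha\beta}=\kappa(\rho+p)F^2h_{\alpha\beta}.
\label{nogo}
\end{equation}
Now compare with (\ref{randers}). Since $c_\alpha c_\beta$ has rank at most one and
$h_{\alpha\beta}$ has rank three, the second equation forces $c_\alpha=0$, and then
$\rho+p=0$. Therefore, \emph{with this source the F-R-S equations have no solution
containing dust or radiation}. The argument is pointwise, so it applies to every
osculating section. It also applies at first order, where $S_{\alpha\beta}=0$.

Hence a different vertical source is needed. We fix it through three requirements,
which are the physical assumptions of our models.
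\begin{enumerate}
\item We take $Y_{\alpha\beta}=p_vv_{\alpha\beta}+\Pi_{\alpha\beta}$, where the vertical
pressure $p_v$ depends only on the matter variables. If $v$ is unrestricted, then
$\Pi_{\alpha\beta}=0$. If $v$ is restricted to the Randers form, $\Pi_{\alpha\beta}$ is the
stress that enforces the restriction. As in d'Alembert's principle, it does no work
under the allowed variations:
\begin{equation}
\Pi^{\alpha\beta}\,\partial v_{\alpha\beta}/\partial A_\gamma=0 .
\label{workless}
\end{equation}
Equivalently, one imposes (\ref{ver}) with source $p_vv_{\alpha\beta}$ only along
these variations.
\item Every solution of GR must solve the theory when $v=g$ and $\Pi_{\alpha\beta}=0$.
Then (\ref{hor}) gives $R=-\kappa T$, with $T=T^\mu{}_\mu$, and (\ref{ver}) forces
\begin{equation}
p_v=T/2 .
\end{equation}
The same internal tension is familiar from black strings in Kaluza-Klein theory
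\cite{Eingorn}.
\item On a horizontal section matter obeys the balance law
\begin{equation}
\nabla^\mu(\Phi T_{\mu\nu})=p_v\nabla_\nu\Phi .
\label{balance}
\end{equation}
This is the first law for a cell of the bundle, whose energy changes through the
work of the horizontal and vertical pressures. The stress $\Pi_{\alpha\beta}$ does not
contribute, because of (\ref{workless}).
\end{enumerate}
In Appendix \ref{appA} we prove that under these requirements the vertical equation
and the contracted Bianchi identity give
\begin{equation}
R=2(1-\sigma)\Lambda-\kappa T,\qquad \Lambda=\Lambda_0\Phi^{-\sigma},\qquad
\sigma=\begin{cases}2/5&\text{for Randers }v,\\[2pt] 1/2&\text{for unrestricted }v,\end{cases}
\label{closed}
\end{equation}
where $\Lambda_0$ is an integration constant. The rest of (\ref{ver}) determines
$\Pi_{\alpha\beta}$ in the first case, and states that
$S_{\alpha\beta}=\frac14Sv_{\alpha\beta}$ in the second. Equations (\ref{hor}) and
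(\ref{closed}) form a closed system, in which the geometry fixes the potential.

It is useful to pass also to the metric $\tilde g_{\mu\nu}=\Phi g_{\mu\nu}$. The system
then becomes GR with conserved matter and a minimally coupled canonical scalar
$\chi=\sqrt{3/(2\kappa)}\,\ln\Phi$, whose potential is
\begin{equation}
V=\frac{\Lambda_0}{\kappa}\,e^{-\lambda\sqrt\kappa\,\chi},\qquad
\lambda^2=\frac23(1+\sigma)^2=\begin{cases}98/75&\text{for Randers }v,\\[2pt]
3/2&\text{for unrestricted }v.\end{cases}
\label{pot}
\end{equation}
Dust follows the geodesics of $\tilde g$, so this is the metric to be compared with
observations. We quote results for $g$, as in \cite{KSS}, and mark those for
$\tilde g$ with a tilde.

Note that a Finsler metric with $\Pi_{\alpha\beta}=0$ has
$S_{\alpha\beta}\propto v_{\alpha\beta}$, and therefore $V=0$ by (\ref{cone}). Hence, in
order to obtain a potential one must either keep the constraint stress or abandon
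the Finsler form. We realize both options below.

\section{Cosmology}
\label{sec:cosmo}

We now derive the exact Friedmann equations and determine their late-time behavior.
We then describe the complete evolution in two models.

\subsection{General case}

We take $g$ to be the Friedmann-Robertson-Walker (FRW) metric in diagonal coordinates,
with scale factor $a(t)$ and spatial curvature $k$. The frame components of $v$ are
assumed to depend only on $t$ and $\xi$, and a dot denotes $\delta_0$, namely the time
derivative at fixed $\xi$. With $H=\dot a/a$, $\theta=\dot\Phi/\Phi$ and a comoving
perfect fluid, equation (\ref{hor}) gives (see Appendix \ref{appB})
\begin{align}
3H^2+\frac{3k}{a^2}&=\kappa(\rho+\rho_{DE}),&\kappa\rho_{DE}&=\Lambda-3H\theta,
\label{F1}\\
2\dot H+3H^2+\frac{k}{a^2}&=-\kappa(p+p_{DE}),&
\kappa p_{DE}&=\dot\theta+\theta^2+2H\theta-\Lambda .
\label{F2}
\end{align}
These equations hold for every vertical metric and every source $Y_{\alpha\beta}$.
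With (\ref{randers}) inserted, they are the F-R-S Friedmann equations to all orders.
They imply the interaction
\begin{equation}
\dot\rho+3H(\rho+p)=Q,\qquad
\kappa Q=3\theta\left(\frac{\ddot a}{a}-H\theta\right)-\dot\Lambda .
\label{Q}
\end{equation}

Let us compare with the literature, for $k=0$. With the ansatz of \cite{KSS}, namely
$A_\alpha=(A_0(t),A_1(t),0,0)$ and constant $y^\alpha=(y^0,y^1,0,0)$, and with
$W_0=A_0y^0$, $W_1=A_1y^1$, we have at first order
$\theta=\frac{5}{2L}(y^0\partial_tA_0+y^1\partial_tA_1-HW_1)$ and $\Lambda=0$. Then
(\ref{F1}) agrees with the intermediate formulas of Appendix B of \cite{KSS}, and with
the final first Friedmann equation given there up to the sign of the time
derivatives of $W_0$ and $W_1$. The interaction $\kappa Q=3\theta\ddot a/a$, however,
does not vanish for $W_1=0$.

This matters for the approach of \cite{Thunga}, where $\Lambda$ is neglected and dust
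is conserved. Wherever $\theta\neq0$, equations (\ref{F1}) and (\ref{Q}) then give
$R=2\kappa\rho$, that is $H^2=\frac23\kappa\rho+\mathrm{const}\times a^{-4}$. Thus, a freely
chosen profile $W_0(a)$ is in general incompatible with the second Friedmann equation.

Concerning the vertical equation, in terms of $q=-\ddot a/(aH^2)$ and
$\Omega_k=-k/(aH)^2$ we have $R=6H^2(1-q-\Omega_k)$. Hence (\ref{nogo}) shows that
\emph{for every Finsler vertical metric, the source of \cite{KSS} with $\rho,p\geq0$
gives $q\geq1$ in a flat universe}. It allows neither acceleration nor a matter epoch
with $q=1/2$, so replacing the Randers function by another one would not help.

From now on we use the closed system of Section \ref{sec:grav}, with dust and
radiation that satisfy (\ref{balance}) separately. Then
\begin{equation}
\rho_m\propto a^{-3}\Phi^{-1/2},\qquad \rho_r\propto a^{-4}\Phi^{-1},\qquad
Q=-\tfrac12\theta(\rho+3p).
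\label{scal}
\end{equation}
For $H>0$ we set $\Omega_{m,r}=\kappa\rho_{m,r}/(3H^2)$ and $\Omega_\Lambda=\Lambda/(3H^2)$.
Equations (\ref{F1}) and (\ref{closed}) become
\begin{equation}
\frac\theta H=\Omega_m+\Omega_r+\Omega_k+\Omega_\Lambda-1,\qquad
q=1-\tfrac12\Omega_m-\Omega_k-(1-\sigma)\Omega_\Lambda .
\label{thetaq}
\end{equation}
Denoting $\de/\de\ln a$ by a prime, we find that the dynamics is equivalent to
\begin{equation}
\begin{aligned}
\Omega_m'&=\Omega_m\left[\tfrac32-\tfrac32\Omega_m-\tfrac12\Omega_r-\tfrac52\Omega_k
-\left(\tfrac52-2\sigma\right)\Omega_\Lambda\right],\\
\Omega_r'&=\Omega_r\left[1-2\Omega_m-\Omega_r-3\Omega_k-(3-2\sigma)\Omega_\Lambda\right],\\
\Omega_k'&=\Omega_k\left[2-\Omega_m-2\Omega_k-2(1-\sigma)\Omega_\Lambda\right],\\
\Omega_\Lambda'&=\Omega_\Lambda\left[4+\sigma-(1+\sigma)\Omega_m-\sigma\Omega_r
-(2+\sigma)\Omega_k-(2-\sigma)\Omega_\Lambda\right].
\end{aligned}
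\label{LV}
\end{equation}
This is a competitive Lotka-Volterra system, a form also used for interacting fluids
in GR \cite{Perez}. In Appendix \ref{appB} we prove the following global statement.
\emph{Let $k\leq0$, $\rho_m,\rho_r\geq0$, $\Lambda_0>0$, and let $H>0$ at some time. Then
the solution exists for all later times, $\Omega_m,\Omega_r,\Omega_k\to0$, and}
\begin{equation}
\Omega_\Lambda\to\frac{4+\sigma}{2-\sigma},\qquad
Ht\to n\equiv\frac{2-\sigma}{\sigma(1+\sigma)},\qquad
q\to\frac1n-1<0,\qquad \tilde q\to\frac{\lambda^2}{2}-1<0 .
\label{attr}
\end{equation}
Thus the universe approaches the power law $a\propto t^n$, and it accelerates in both
metrics. For $\Lambda_0\leq0$, on the other hand, $\tilde q$ is never negative. Negative
vertical curvature is therefore necessary and sufficient for the late-time
acceleration of $\tilde g$.

The limit (\ref{attr}) is the known scalar-dominated solution of exponential
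quintessence \cite{CLW}, and $n$ is the exponent of inverse-power $f(R)$ gravity
\cite{CDTT}. What the tangent bundle supplies is the potential and the value of its
slope. Negatively curved internal spaces also cause acceleration in Kaluza-Klein
theory \cite{TW}, but four internal dimensions give $\lambda^2=3$ there, and in a flat
universe the acceleration is transient.

Lastly, the segment $\Omega_m+\Omega_r=1$, $\Omega_k=\Omega_\Lambda=0$ is invariant under
(\ref{LV}), and it describes the radiation and matter epochs of GR. Solutions that
start close enough to it follow these epochs for any prescribed number of e-folds,
before they approach (\ref{attr}).

\subsection{Specific models}

We now focus on a flat universe with dust, and we set $\Omega_{DE}=1-\Omega_m$ and
$w_{DE}=p_{DE}/\rho_{DE}$. For $\Lambda_0>0$ there is exactly one orbit that emerges from
matter domination, namely with $(\Omega_m,\Omega_\Lambda)\to(1,0)$ as $a\to0$. We normalize it
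by $\Phi\to1$ in this limit. Its properties are derived in Appendix \ref{appB}.

\subsubsection{Randers fibres}

We keep the geometry of \cite{KSS}, and we use the comoving section $y^\alpha=(L,0,0,0)$
with constant $L$, which is horizontal. For $A_\alpha=(A_0,A_1,0,0)$ we have
$\Phi=(1+A_0)^{5/2}$ and $A_\perp^2=(A_1/a)^2$. Hence (\ref{randers}) and (\ref{closed})
determine the covector:
\begin{equation}
A_0=\Phi^{2/5}-1,\qquad A_1=\epsilon\,a\,(1+A_0),\qquad
\Lambda=\frac{5\epsilon^2}{4L^2(1+A_0)},
\label{Asol}
\end{equation}
with $\epsilon$ a constant. Every solution of (\ref{LV}) with $\sigma=2/5$ and $k=0$ thus
solves all three F-R-S field equations on this section, with the constraint stress
\begin{equation}
\kappa\Pi_{\alpha\beta}=S_{\alpha\beta}-\tfrac15Sv_{\alpha\beta}.
\label{Pi}
\end{equation}
As we can see, the dark energy is generated by $A_1$, which drops out of the
first-order equations on the same section. For every $\epsilon\neq0$, (\ref{attr}) gives
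\begin{equation}
Ht\to\frac{20}{7},\qquad q\to-\frac{13}{20},\qquad \tilde q\to-\frac{26}{75}.
\end{equation}

Moreover, \emph{on the orbit that emerges from matter domination, $\Omega_{DE}$ increases
from $0$ to $1$, $w_{DE}$ decreases from $-37/51$ to $-23/30$, and $q$ decreases from
$1/2$ to $-13/20$, all strictly monotonically}. There is therefore exactly one transition
to acceleration, and it occurs for $10/23<\Omega_{DE}<17/37$. At all times the solution obeys
\begin{equation}
3\leq\frac{\de\ln(\Omega_{DE}/\Omega_m)}{\de\ln a}\leq\frac{127}{40},\qquad
\Omega_m^{-28/51}\leq\Phi\leq\Omega_m^{-70/127}.
\label{bounds}
\end{equation}
Together with $H^2\propto a^{-3}\Phi^{-1/2}/\Omega_m$, these inequalities confine the whole
expansion history. They also show that $A_0$ grows without bound, so the solution
lies beyond the reach of the weak-field expansion. The vertical metric remains
Lorentzian on the section, since $F>0$.

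\subsubsection{Anti-de Sitter fibres}

In order to dispense with both the constraint stress and the osculating section, we consider
\begin{equation}
v_{\alpha\beta}=\frac{b(x)^2\,g_{\alpha\beta}(x)}
{\left[1-g_{\gamma\delta}y^\gamma y^\delta/(4\ell^2)\right]^2},
\label{ads}
\end{equation}
where $b>0$ and $\ell$ is a constant length. This metric is Lorentz invariant but not of
Finsler type. It is defined on the region $g_{\gamma\delta}y^\gamma y^\delta<4\ell^2$, which
contains all causal vectors. Each fibre has constant curvature $-1/(b\ell)^2$, and hence
$S_{\alpha\beta}=\frac14Sv_{\alpha\beta}$ and $\Lambda=6/(b\ell)^2$.

The connection (\ref{metric}) satisfies $\delta_\mu(g_{\gamma\delta}y^\gamma y^\delta)=0$, so the
$y$-dependent factor of $\Phi$ cancels from (\ref{hor}) and we may replace $\Phi$ by $b^4$.
The second relation of (\ref{closed}) then holds automatically, with $\sigma=1/2$ and
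$\Lambda_0=6/\ell^2$, and (\ref{balance}) follows from the field equations. We conclude that
\emph{every solution of GR with matter and exponential quintessence of slope
$\lambda^2=3/2$, with or without symmetry, lifts to a solution of all the bundle equations
on this region, with $Y_{\alpha\beta}=\frac12Tv_{\alpha\beta}$}.

The orbit that emerges from matter domination is now elementary. With $1+z=1/a$, and with
present values marked by $0$, we find
\begin{equation}
H^2=H_0^2(1+z)\left[\Omega_{m0}(1+z)^3+\Omega_{DE0}\right]^{2/3},\qquad
\frac{\Omega_{DE}}{\Omega_m}=\frac{\Omega_{DE0}}{\Omega_{m0}}\,a^3,\qquad \Phi=\Omega_m^{-2/3},
\label{exact}
\end{equation}
while $w_{DE}=-2/3$ and $q=\frac12-\Omega_{DE}$ at all times.

In the metric $\tilde g$, with $\tau^2=\Omega_{DE}/\Omega_m$, this reads $\tilde t\propto\tau$,
$\tilde a^3\propto\tau^2(1+\tau^2)$ and $\tilde\Omega_m=(1+\tau^2)/(1+2\tau^2)^2$. This is the
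quintessence solution of Rubano and Scudellaro \cite{RS}, who chose the slope
$\lambda^2=3/2$ because it is integrable. Here the same slope is imposed by the geometry.
Acceleration starts at $\tau^2=(\sqrt{33}-5)/4$. For $\tilde\Omega_{m0}=0.31$ we have
$\tau_0^2\approx0.655$, which places the transition at $\tilde z\approx0.70$.

\section{Discussion and concluding remarks}
\label{sec:concl}

We obtained the horizontal field equations of tangent-bundle gravity in exact form for
an arbitrary vertical metric, and with them the F-R-S Friedmann equations to all orders.
The vertical equation turned out to be restrictive. With the source of \cite{KSS} it
admits no Randers solution with dust, and no accelerating flat universe for any Finsler metric.

Nevertheless, the central proposal of \cite{KSS}, that the tangent bundle can generate
dark energy, can be realized. Once the vertical source is fixed as in Section
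\ref{sec:grav}, the Randers covector is determined by the dynamics. Its curvature then
leads every expanding flat or open universe with $\Lambda_0>0$ to acceleration. Anti-de
Sitter fibres achieve the same on an open region of the bundle. On the solutions that
emerge from matter domination $w_{DE}$ does not cross the phantom divide.

These results have definite limits. They assume that $g$ is independent of $y$, and the
accelerating models rest on the three requirements of Section \ref{sec:grav}. The Randers
solution holds on an osculating section, and its constraint stress is not ordinary
matter. Indeed, by (\ref{Rsec}), any accelerating flat model with Finsler fibres must
violate the strong energy condition in the vertical space. The size of $\Lambda_0$ is not
explained. Finally, the predicted slopes $\lambda\approx1.14$ and $\lambda\approx1.22$ lie
above the value $\lambda=0.698^{+0.173}_{-0.202}$ inferred for exponential quintessence
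with DESI DR2 data \cite{Akrami}, by about $2.6$ and $3.0$ times the quoted upper error.
The models are thus testable, and present data put them under pressure.

It would be interesting to determine the exponent $\sigma$ for other families of Finsler
metrics, to study perturbations that depend on the fibre coordinates, and to allow a
$y$-dependent horizontal metric. We leave these questions open.

\appendix

\section{Vertical geometry and general field equations}
\label{appA}

We start with the torsion. Contracting (\ref{Lcoef}), the terms with $\pd N$ cancel in
$L^\alpha_{\alpha\mu}$, which leaves
$L^\alpha_{\alpha\mu}=\frac12v^{\alpha\gamma}\delta_\mu v_{\alpha\gamma}=\delta_\mu\ln\sqrt{-\det v}$.
From (\ref{metric}) we have $\pd_\alpha N^\alpha_\mu=\partial_\mu\ln\sqrt{-\det g}$. The
difference is (\ref{torsion}).

For a Finsler metric $C_{\alpha\beta\gamma}=\frac12\pd_\gamma v_{\alpha\beta}$ and its
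$y$-derivative are totally symmetric, and $C_{\alpha\beta\gamma}y^\gamma=0$ by homogeneity.
Let $C_\delta=C^\gamma_{\gamma\delta}$. In the Ricci tensor
\begin{equation}
S_{\alpha\beta}=\pd_\gamma C^\gamma_{\alpha\beta}-\pd_\beta C_\alpha
+C^\delta_{\alpha\beta}C_\delta-C^\delta_{\alpha\gamma}C^\gamma_{\delta\beta}
\end{equation}
the derivatives of $C_{\alpha\beta\gamma}$ cancel. Using
$\pd_\beta v^{\gamma\delta}=-2C_\beta{}^{\gamma\delta}$ we are left with
\begin{equation}
S_{\alpha\beta}=C_{\alpha\gamma\delta}C_\beta{}^{\gamma\delta}-C^\delta C_{\delta\alpha\beta},
\label{SCC}
\end{equation}
which proves (\ref{cone}).

The determinant and the Cartan tensor of a Randers metric are classical \cite{Matsumoto},
and we rederive them to fix the Lorentzian signs. Let indices on $F$ and $L$ denote
$y$-derivatives, so that $F_{\alpha\beta}=L_{\alpha\beta}$ and $F_\alpha=-y_\alpha/F$. Then
\begin{equation}
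v_{\alpha\beta}=h_{\alpha\beta}-F_\alpha F_\beta,\qquad
h_{\alpha\beta}=-FL_{\alpha\beta}=\frac FL\left(g_{\alpha\beta}+L_\alpha L_\beta\right).
\label{vR}
\end{equation}
Take a $g$-orthonormal basis $(y/L,e_i)$ and replace $e_i$ by
$e_i-(F_\alpha e_i^\alpha/F)\,y$. This change has unit determinant, and it brings $v$ to
$\mathrm{diag}(-F^2/L^2,F/L,F/L,F/L)$. Hence $v$ is Lorentzian for $F>0$, and $\Phi^2=(F/L)^5$.

Since $L^2$ is quadratic, $LL_{\alpha\beta\gamma}=-(L_{\alpha\beta}L_\gamma+\text{cyclic})$.
Inserting this into
$2C_{\alpha\beta\gamma}=-FL_{\alpha\beta\gamma}-(L_{\alpha\beta}F_\gamma+\text{cyclic})$ gives
\begin{equation}
C_{\alpha\beta\gamma}=h_{\alpha\beta}c_\gamma+h_{\beta\gamma}c_\alpha+h_{\gamma\alpha}c_\beta,
\qquad c_\alpha=\frac{1}{2F}\left(A_\alpha-\frac{A_\gamma y^\gamma}{L}L_\alpha\right),
\qquad c_\alpha y^\alpha=0 .
\end{equation}
Therefore $C_\delta=5c_\delta$, and
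\begin{equation}
C_{\alpha\gamma\delta}C_\beta{}^{\gamma\delta}=2c^2h_{\alpha\beta}+9c_\alpha c_\beta,\qquad
C^\delta C_{\delta\alpha\beta}=5c^2h_{\alpha\beta}+10c_\alpha c_\beta .
\end{equation}
In the above basis $c^2=(L/F)A_\perp^2/(4F^2)$. Together with (\ref{SCC}), this completes the
proof of (\ref{randers}).

We proceed to (\ref{closed}). For $Y_{\alpha\beta}=p_vv_{\alpha\beta}+\Pi_{\alpha\beta}$,
equation (\ref{ver}) reads
\begin{equation}
\kappa\Pi_{\alpha\beta}=S_{\alpha\beta}-Uv_{\alpha\beta},\qquad U\equiv\tfrac12(R+S)+\kappa p_v .
\end{equation}
If $\Pi_{\alpha\beta}=0$, the trace gives $U=S/4$. In the Randers case (\ref{vR}) yields
\begin{equation}
\frac{\partial v_{\alpha\beta}}{\partial A_\gamma}=\frac{y^\gamma}{F}h_{\alpha\beta}
-\delta^\gamma_\alpha F_\beta-\delta^\gamma_\beta F_\alpha .
\end{equation}
The contractions of this tensor with $S^{\alpha\beta}$ and $v^{\alpha\beta}$ are $Sy^\gamma/F$ and
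$5y^\gamma/F$. Thus the four conditions (\ref{workless}) reduce to $U=S/5$, which also gives
(\ref{Pi}). In both cases $U=\sigma S/2$, that is $R=2(1-\sigma)\Lambda-2\kappa p_v$. With
$p_v=T/2$ this is the first relation of (\ref{closed}).

Next, let $\mathcal E_{\mu\nu}$ be the left side of (\ref{hor}) minus the right side, on a
horizontal section. From $\nabla^\mu G_{\mu\nu}=0$ and
$\nabla^\mu(\nabla_\mu\nabla_\nu\Phi-g_{\mu\nu}\Box\Phi)=R_{\mu\nu}\nabla^\mu\Phi$ we obtain
\begin{align}
\nabla^\mu(\Phi\mathcal E_{\mu\nu})&=-\tfrac12R\nabla_\nu\Phi+\nabla_\nu(\Lambda\Phi)
-\kappa\nabla^\mu(\Phi T_{\mu\nu})\nonumber\\
&=\Phi^{1-\sigma}\nabla_\nu(\Lambda\Phi^\sigma)
-\kappa\left[\nabla^\mu(\Phi T_{\mu\nu})-p_v\nabla_\nu\Phi\right],
\label{bianchi}
\end{align}
where in the second line we eliminated $R$. Hence, when $\mathcal E_{\mu\nu}=0$, the balance
law holds if and only if $\Lambda\Phi^\sigma$ is constant. This is the second relation of
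(\ref{closed}).

Finally, for $\tilde g=\Phi g$ the standard conformal transformation formulas give
\begin{align}
\tilde G_{\mu\nu}&=G_{\mu\nu}-\Phi^{-1}(\nabla_\mu\nabla_\nu\Phi-g_{\mu\nu}\Box\Phi)
+\kappa\left[\partial_\mu\chi\partial_\nu\chi-\tfrac12g_{\mu\nu}(\nabla\chi)^2\right],\\
\tilde\nabla^\mu T_{\mu\nu}&=\Phi^{-2}\left[\nabla^\mu(\Phi T_{\mu\nu})-\tfrac12T\nabla_\nu\Phi\right],
\qquad \tilde\Box\ln\Phi=\Phi^{-2}\Box\Phi .
\end{align}
So (\ref{hor}) is the Einstein equation with $V=\Lambda/(\kappa\Phi)$, which is (\ref{pot}),
and (\ref{balance}) is the conservation of $T_{\mu\nu}$. The trace of (\ref{hor}) is
$3\Box\Phi/\Phi=R-4\Lambda+\kappa T$. The first relation of (\ref{closed}) is therefore
equivalent to $3\Box\Phi=-2(1+\sigma)\Lambda\Phi$, namely to $\tilde\Box\chi=\de V/\de\chi$.
All these steps are reversible.

\section{Friedmann equations and their solutions}
\label{appB}

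In the FRW metric we have $\nabla_0\nabla_0\Phi=\ddot\Phi$,
$\nabla_i\nabla_j\Phi=-H\dot\Phi g_{ij}$ and $\Box\Phi=-\ddot\Phi-3H\dot\Phi$ at fixed $\xi$.
Inserting these into (\ref{hor}) gives (\ref{F1}) and (\ref{F2}). Differentiating (\ref{F1})
and adding $3H\kappa(\rho+p)$ gives (\ref{Q}). The time component of (\ref{balance}) is
$Q=-\theta(\rho+p_v)$, which yields (\ref{scal}).

From (\ref{scal}), (\ref{closed}) and $H'/H=-(1+q)$, the logarithmic derivatives of
$\Omega_m,\Omega_r,\Omega_k,\Omega_\Lambda$ are $2(1+q)$ minus, respectively,
$3+\theta/(2H)$, $4+\theta/H$, $2$ and $\sigma\theta/H$. With (\ref{thetaq}) this is (\ref{LV}).
Conversely, given a solution of (\ref{LV}), we define $H$ and $\Phi$ by integrating
(\ref{thetaq}). Then (\ref{F1}), (\ref{closed}) and (\ref{balance}) hold. The identity
(\ref{bianchi}) reduces to $H\mathcal E^i{}_i=0$, so (\ref{F2}) holds as well.

\subsection{Late-time behavior}

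Let all $\Omega_i$ be non-negative, with $\Omega_\Lambda>0$. The system (\ref{LV}) preserves
these signs, and we omit any variable that vanishes identically. Each variable satisfies
$\Omega_i'\leq\Omega_i(\alpha_i-\beta_i\Omega_i)$ with positive constants $\alpha_i,\beta_i$.
The solution is therefore bounded, and it exists for all later $\ln a$. Moreover,
\begin{align}
\left[\ln(\Omega_m^2/\Omega_\Lambda)\right]'&=-(1+\sigma)-(2-\sigma)\Omega_m-(1-\sigma)\Omega_r
-(3-\sigma)\Omega_k-3(1-\sigma)\Omega_\Lambda,\\
\left[\ln(\Omega_r^2/\Omega_\Lambda)\right]'&=-(2+\sigma)-(3-\sigma)\Omega_m-(2-\sigma)\Omega_r
-(4-\sigma)\Omega_k-(4-3\sigma)\Omega_\Lambda,\\
\left[\ln(\Omega_k^2/\Omega_\Lambda)\right]'&=-\sigma-(1-\sigma)\Omega_m+\sigma\Omega_r
-(2-\sigma)\Omega_k-(2-3\sigma)\Omega_\Lambda .
\end{align}
For $0<\sigma\leq1/2$ the first two expressions are at most $-1$. Since $\Omega_\Lambda$ is
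bounded, $\Omega_m$ and $\Omega_r$ tend to zero. The third expression is then eventually
below $-\sigma/2$, so $\Omega_k\to0$ too. The function $u=1/\Omega_\Lambda$ obeys the linear equation
\begin{equation}
u'=2-\sigma-\left[4+\sigma-o(1)\right]u,
\end{equation}
and hence $u\to(2-\sigma)/(4+\sigma)$. By (\ref{thetaq}), $1+q\to1/n>0$. Thus $H$ is eventually
decreasing, $t=\int\de\ln a/H$ diverges, and $\de(1/H)/\de t=1+q$ gives $Ht\to n$.

In the metric $\tilde g$ we have $\tilde a=a\Phi^{1/2}$, $\de\tilde t=\Phi^{1/2}\de t$,
$\tilde H=\Phi^{-1/2}(H+\theta/2)$ and $\tilde\rho=\rho/\Phi$. The acceleration equation of GR
with the field $\chi$ gives
\begin{equation}
\tilde q=\frac{\frac12\Omega_m+\Omega_r+\theta^2/(2H^2)-\Omega_\Lambda}{\left[1+\theta/(2H)\right]^2}.
\label{qtilde}
\end{equation}
This is non-negative if $\Lambda\leq0$. For $\Lambda>0$ we have
$\theta/H\to2(1+\sigma)/(2-\sigma)$, so $\tilde q\to(1+\sigma)^2/3-1$. This proves (\ref{attr}).

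\subsection{The orbit emerging from matter domination}

Let $\Omega_r=\Omega_k=0$, and write $D=\Omega_{DE}=1-\Omega_m$ and $Z=\Omega_\Lambda$. Then
(\ref{LV}) becomes
\begin{equation}
D'=\tfrac32(1-D)(3r_0Z-D),\qquad Z'=Z\left[3+(1+\sigma)D-(2-\sigma)Z\right],\qquad
r_0\equiv\frac{5-4\sigma}{9}.
\end{equation}
The origin is a saddle with eigenvalues $-3/2$ and $3$. Exactly one branch of its unstable
manifold has $Z>0$, and on it $r\equiv D/Z\to r_0$ as $a\to0$. A direct computation gives
\begin{equation}
r'=\tfrac92(1-D)(r_0-r)+(4+\sigma)D(r_\infty-r)\equiv\Gamma(D)\left[\bar r(D)-r\right],
\qquad r_\infty\equiv\frac{2-\sigma}{4+\sigma},
\end{equation}
where $\Gamma=\frac92(1-D)+(4+\sigma)D$. For $0\leq D\leq1$ we have $\Gamma\geq4$, and $\bar r$
is a weighted mean of $r_0$ and $r_\infty$. Since $r$ is bounded as $\eta=\ln a\to-\infty$,
\begin{equation}
r(\eta)=\int_{-\infty}^{\eta}\Gamma(s)\,\bar r(s)\,
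\exp\left(-\int_s^\eta\Gamma\right)\de s .
\label{mean}
\end{equation}
The weight in this integral is positive with total mass one. Hence $r_\infty\leq r\leq r_0$ as
long as $0<D<1$. The latter condition holds at early times and persists, because
$D=rZ>0$ and $\Omega_m>0$. Furthermore, with $\theta/H=Z-D$,
\begin{equation}
\left(\ln\frac{D}{1-D}\right)'=\frac32\left(\frac{3r_0}{r}-1\right)\geq3,\qquad
\frac{\de\ln\Phi}{\de(-\ln\Omega_m)}=\frac23\,\frac{1-r}{3r_0-r},
\label{rates}
\end{equation}
so $D$ increases strictly from $0$ to $1$. Equations (\ref{F1}), (\ref{F2}) and (\ref{closed})
give $\kappa(\rho_{DE}-3p_{DE})=2(1-\sigma)\Lambda$, and therefore
\begin{equation}
w_{DE}=\frac13-\frac{2(1-\sigma)}{3r},\qquad q=\frac12+\frac32w_{DE}D .
\label{wq}
\end{equation}

For $\sigma=2/5$ we have $r_0=17/45>r_\infty=4/11$. Then $\bar r$ decreases strictly along the
orbit, and (\ref{mean}) gives $r>\bar r$, that is $r'<0$. Thus $r$ decreases strictly from
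$r_0$ to $r_\infty$. By (\ref{wq}), $w_{DE}$ decreases from $-37/51$ to $-23/30$, and $q$
decreases strictly, vanishing once at $D=-1/(3w_{DE})$. Both rates in (\ref{rates}) are
monotonic in $r$. Evaluating them at $r_0$ and $r_\infty$, and integrating the second from
$\Phi=\Omega_m=1$, gives (\ref{bounds}).

For $\sigma=1/2$ we have $r_0=r_\infty=1/3$, so $r=1/3$ identically. Then (\ref{rates}) gives
$D/(1-D)\propto a^3$ and $\Phi=\Omega_m^{-2/3}$, while (\ref{wq}) gives $w_{DE}=-2/3$ and
$q=\frac12-D$. Using $H^2\propto a^{-3}\Phi^{-1/2}/\Omega_m$ we obtain (\ref{exact}). Finally,
inserting $\theta/H=2D$ and $Z=3D$ into (\ref{qtilde}) gives
$\tilde q=(1-5\tau^2-2\tau^4)/[2(1+2\tau^2)^2]$, whose only positive zero is
$\tau^2=(\sqrt{33}-5)/4$.

\end{document}
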